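\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thms}{Theorem}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Oo}{\operatorname{O}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Sfrak}{\mathfrak{S}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}

\title[Cohomological fundamental theorems]{Cohomological fundamental theorems by induction on the Frobenius twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the cohomology of an orthogonal or symplectic group of large rank, with coefficients in the polynomial functions of several Frobenius twisted vectors, is a polynomial algebra. The proof is an induction starting from classical invariant theory, and uses no functor category. It halves the bound on the rank in Pham's theorem, and corrects a sign which affects the list of generators.
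\end{abstract}

\maketitle

\section*{Introduction}

Let $\Bbbk$ be a field of characteristic $p>2$, and let $G_n\subset\GL_{2n}$ be one of the group schemes $\Oo_{n,n}$ and $\Sp_n$. It preserves a bilinear form $\omega$ with $\omega(y,x)=\varepsilon\,\omega(x,y)$, where $\varepsilon=1$ for $\Oo_{n,n}$ and $\varepsilon=-1$ for $\Sp_n$. Write $V=\Bbbk^{2n\vee}$ for the dual of the standard representation and $V^{(r)}$ for its $r$-th Frobenius twist. This paper is about the rational cohomology of $G_n$ with coefficients in the algebra
\[
A(r,\ell)=S^*\big(V^{(r)\oplus\ell}\big),\qquad r\ge0,\ \ell\ge1 .
\]
This algebra is $\Nbb^\ell$-graded: the $i$-th copy of $V^{(r)}$ has as \emph{multidegree} the $i$-th basis vector $\delta_i$. We prove the following result (Theorem \ref{main}).

\begin{thms}[Cohomological fundamental theorems for $\Oo_{n,n}$ and $\Sp_n$]
If $2n\ge p^r\ell$, then $H^*(G_n,A(r,\ell))$ is a polynomial algebra on algebraically independent classes $(h|i|j)$ of cohomological degree $2h$ and multidegree $\delta_i+\delta_j$, where
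\[
0\le h<p^r,\qquad 1\le i\le j\le\ell,\qquad i\ne j\ \text{ if }\ (-1)^h\ne\varepsilon .
\]
\end{thms}

This is the main theorem of Pham \cite{Pha23}, with two differences. The first is that the hypothesis there is the stronger one $n\ge p^r\ell$.

The second is a necessary correction. In \cite{Pha23} the diagonal classes $(h|i|i)$ occur for every $h$ in the orthogonal case, and for no $h$ in the symplectic case.\footnote{We read the range $0\le i\le j\le\ell$ printed in that statement as $1\le i\le j\le \ell$, in accordance with its proof.} \emph{That list is false for $r\ge1$.} The diagonal classes occur for even $h$ in the orthogonal case and for odd $h$ in the symplectic case. For example, the statement in \cite{Pha23} gives $H^*(\Sp_n,A(1,1))=\Bbbk$ for $n\ge p$, whereas the Witt vectors of length two provide a nonzero class of degree $2$. We check this for $p\ge5$ in Proposition \ref{witt}, independently of our proof. The computation for $\ell=1$ in \cite[Theorem 6.6(i),(ii)]{Tou10} (we refer to the arXiv version) needs the same correction. The rest of Pham's statement is unchanged, and is proved here.

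For $r=0$ the theorem is classical. It consists of the fundamental theorems of De Concini and Procesi \cite{dCP76} and of a vanishing theorem which comes from good filtrations \cite{AJ84}. For arbitrary $r$, $\ell$ and $n$, the cohomology algebra is finitely generated by the theorem of Touz\'e and van der Kallen \cite{TvdK10}. The analogue of the theorem for $\GL_n$ is due to Touz\'e \cite{Tou12}, who obtained it from Troesch's resolutions of twisted symmetric powers \cite{Tro05} and a parity argument.

The approach of \cite{Pha23} goes through the strict polynomial functors of Friedlander and Suslin \cite{FS97}. It combines the comparison theorem of \cite{Tou10}, which itself rests on the case $r=0$, with Cha\l upnik's derived adjoint of the twist \cite{Cha15}, formality theorems for functors of several variables, and Troesch's resolutions for all $r$. Touz\'e \cite{Tou18} has given another proof of the untwisting theorems for functors, by means of universal cohomology classes. The proof below needs only the case $r=0$, the Koszul complex, and one spectral sequence.

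Here is the idea. We exchange one Frobenius twist for $p$ times as many vectors. The group scheme $B=\alpha_p\rtimes\Gm$ acts on $A(r,p\ell)$, with invariants $A(r+1,\ell)$ and without higher cohomology. This gives a spectral sequence
\[
H^s\big(B,H^t(G_n,A(r,p\ell))\big)\Longrightarrow H^{s+t}(G_n,A(r+1,\ell)).
\]
The $B$-cohomology of $A(r,p\ell)$ is easy to compute because $A(r,p\ell)$ is the symmetric algebra on a free $\alpha_p$-module. By induction, $H^*(G_n,A(r,p\ell))$ is \emph{also} the symmetric algebra on a free $\alpha_p$-module. So the same computation gives the second page. It is a polynomial algebra concentrated in even degrees, and the theorem follows.

The $B$-module $A(r,p\ell)$ is Troesch's $p$-complex for a single twist, and Lemma \ref{free} is a form of his theorem in that case. We reprove it by the Koszul argument which Almkvist and Fossum \cite{AF78} used for the group $\Zbb/p$. The idea of combining Troesch complexes with parity is Touz\'e's. What we add is the second use of the lemma, on the cohomology algebra itself, and the resulting induction.

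\tableofcontents

\section{Review of rational cohomology}

In this section we fix notation and collect some standard facts. Our reference is \cite[Part I]{Jan03}. Group schemes are affine and algebraic over $\Bbbk$, and all modules are rational.

\subsection{Products and Frobenius twist}

The cohomology $H^*(G,M)$ is computed by the Hochschild complex $C^t(G,M)=M\otimes\Bbbk[G]^{\otimes t}$ \cite[I.4.14--4.16]{Jan03}. If $G$ acts on an algebra $R$ by automorphisms, the cup product makes $C^*(G,R)$ a differential graded algebra. If $R$ is commutative, then $H^*(G,R)$ is graded commutative.

Let $W$ be a finite dimensional $G$-module with basis $y_1,\dots,y_m$. The twist $W^{(1)}$ identifies with the submodule of $S^p(W)$ spanned by the $y_i^p$. Hence $S^*(W^{(1)})$ identifies with the $G$-subalgebra $\Bbbk[y_1^p,\dots,y_m^p]$ of $S^*(W)$.

\subsection{The group scheme $B$}

Let $\alpha_p$ be the Frobenius kernel of the additive group. An $\alpha_p$-module is a module over
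\[
D=\Bbbk[\partial]/(\partial^p),
\]
and $\partial$ acts on tensor products by the Leibniz rule. The word \emph{free} will always mean free over $D$. Since $D$ is a local Hopf algebra, a direct summand of a free module is free, and so is the tensor product of a free module with any module.

Let $B=\alpha_p\rtimes\Gm$, where $\Gm$ acts on $\partial$ with weight $1$. Thus a $B$-module is a $D$-module with a \emph{weight} grading $M=\bigoplus_{w\in\Zbb}M_w$ such that $\partial M_w\subset M_{w+1}$. We view $D$ as a $B$-module with $1$ in weight $0$. As taking $\Gm$-invariants is exact, $H^*(B,M)$ is the part of weight zero of $H^*(\alpha_p,M)$.

The periodic resolution of $\Bbbk$ over $D$ shows that $H^*(\alpha_p,M)$ is the cohomology of the complex
\[
M\xrightarrow{\ \partial\ }M\xrightarrow{\partial^{p-1}}M\xrightarrow{\ \partial\ }M\xrightarrow{\partial^{p-1}}\cdots .
\]
We shall use three facts, the first two of which are read from this complex.
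\begin{enumerate}
\item[(a)] Let $M$ be finite dimensional, and let $\nu(M)$ be the number of Jordan blocks of $\partial$ of size less than $p$. Then $\dim H^s(\alpha_p,M)=\nu(M)$ for all $s>0$, and $M$ is free if and only if $\nu(M)=0$.
\item[(b)] If $M$ is a free $B$-module with nonnegative weights, then $H^*(B,M)=0$. Indeed, the complex is exact in positive degrees, and $H^0(B,M)=\partial^{p-1}M_{1-p}=0$.
\item[(c)] As an algebra, $H^*(\alpha_p,\Bbbk)=\Lambda^*(\lambda)\otimes\Bbbk[\xi]$, where $\lambda$ has degree $1$ and weight $-1$, and $\xi$ has degree $2$ and weight $-p$ \cite[I.4.27]{Jan03}.
\end{enumerate}

\section{Cohomology algebras of the form $H^*(B,S^*(Y))$}

In this section we compute $H^*(B,S^*(Y))$ for a free module $Y$. We then deduce a spectral sequence which removes one Frobenius twist.

\subsection{The symmetric algebra on a free module}

Let $Y$ be a free $B$-module with a $D$-basis $y_1,\dots,y_m$, where $y_i$ has weight $w_i\ge0$. Since $\partial$ acts on $S^*(Y)$ as a derivation, it vanishes on the subalgebra $P=\Bbbk[y_1^p,\dots,y_m^p]$.

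\begin{lem}[Troesch]\label{free}
The $D$-module $S^*(Y)$ is the direct sum of $P$ and a free module.
\end{lem}

\begin{proof}
Since $S^*(Y)=\bigotimes_iS^*(Dy_i)$, we may assume that $Y=Dy$, so that $\dim Y=p$. For $d>0$, consider the exact Koszul complex
\[
0\to\Lambda^pY\otimes S^{d-p}Y\to\Lambda^{p-1}Y\otimes S^{d-p+1}Y\to\cdots\to Y\otimes S^{d-1}Y\to S^dY\to0,
\]
where negative symmetric powers are zero. For $0<i<p$, the module $\Lambda^iY$ is a summand of $Y^{\otimes i}$, hence is free. So the $p-1$ middle terms are free. As $\Lambda^pY$ is the trivial $D$-module, dimension shifting gives
\[
H^1(\alpha_p,S^dY)\simeq H^p(\alpha_p,S^{d-p}Y).
\]
By (a), $\nu(S^dY)=\nu(S^{d-p}Y)$. Therefore $\nu(S^dY)$ is $1$ if $p$ divides $d$, and is $0$ otherwise.

Suppose that $p$ divides $d$. The line $\Bbbk y^d$ is killed by $\partial$. It is the lowest weight space of $S^dY$, so the sum of the other weight spaces is a $\partial$-stable complement. This complement has $\nu=0$, hence is free.
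\end{proof}

\begin{pro}\label{key}
The algebra $H^*(B,S^*(Y))$ is the polynomial algebra on the classes
\[
\xi^{w_i}y_i^p\in H^{2w_i}(B,S^*(Y)),\qquad 1\le i\le m .
\]
\end{pro}

\begin{proof}
By Lemma \ref{free} and (b), $H^*(B,S^*(Y)/P)=0$. So the inclusion of $P$ induces an isomorphism of algebras $H^*(B,P)\simeq H^*(B,S^*(Y))$. Since $\alpha_p$ acts trivially on $P$, (c) shows that $H^*(B,P)$ is the part of weight zero of
\[
\Lambda^*(\lambda)\otimes\Bbbk[\xi,y_1^p,\dots,y_m^p].
\]
A monomial containing $\lambda$ has weight $-1$ modulo $p$. A monomial $\xi^b\prod_iy_i^{pb_i}$ has weight zero exactly when $b=\sum_ib_iw_i$, that is, when it equals $\prod_i(\xi^{w_i}y_i^p)^{b_i}$.
\end{proof}

\subsection{A spectral sequence for the Frobenius twist}

Let $G$ be a group scheme and let $W$ be a finite dimensional $G$-module. Then $G\times B$ acts on the algebra $R=S^*(W\otimes D)$, with $G$ acting on $W$ and $B$ acting on $D$.

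\begin{pro}\label{ss}
There is a first quadrant spectral sequence of algebras
\[
E_2^{s,t}=H^s\big(B,H^t(G,R)\big)\Longrightarrow H^{s+t}\big(G,S^*(W^{(1)})\big).
\]
If $W$ is a direct sum of $\ell$ submodules, the spectral sequence is $\Nbb^\ell$-graded, and multidegree $\mu$ in $S^*(W^{(1)})$ corresponds to multidegree $p\mu$ in $R$.
\end{pro}

\begin{proof}
A basis of $W$ is a $D$-basis of $W\otimes D$ of weight $0$. So Proposition \ref{key} gives
\begin{equation}\label{acyclic}
R^B=S^*(W^{(1)}),\qquad H^s(B,R)=0\quad\text{for }s>0 .
\end{equation}
The group scheme $B$ acts, through $R$, by automorphisms of the differential graded algebra $C^*(G,R)$. Hence the cup product, with the usual signs, makes the total complex of
\[
K^{s,t}=C^s\big(B,C^t(G,R)\big)
\]
a differential graded algebra. The cohomology of $K^{*,t}$ is $H^*(B,R)\otimes\Bbbk[G]^{\otimes t}$. By \eqref{acyclic}, the inclusion of the differential graded subalgebra $C^*(G,S^*(W^{(1)}))$ in the total complex is therefore a quasi-isomorphism.

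Now filter the total complex by $s$. This filtration is multiplicative, and $E_1^{s,t}=C^s(B,H^t(G,R))$, which gives the stated second page. All differentials preserve the multidegree of $R$, and the inclusion $S^*(W^{(1)})\subset R$ multiplies multidegrees by $p$.
\end{proof}

\section{Cohomology of $\Oo_{n,n}$ and $\Sp_n$}

In this section we prove the theorem of the introduction.

\subsection{The list of generators}

Let $\mathtt I(r,\ell)$ be the set of triples of integers $(h,i,j)$ with $0\le h<p^r$ and $1\le i\le j\le\ell$, such that $i<j$ or $(-1)^h=\varepsilon$.

\begin{thm}\label{main}
Let $p$ be odd and let $2n\ge p^r\ell$. Then $H^*(G_n,A(r,\ell))$ is a polynomial algebra on algebraically independent classes $(h|i|j)$, indexed by $(h,i,j)\in\mathtt I(r,\ell)$, of cohomological degree $2h$ and multidegree $\delta_i+\delta_j$.
\end{thm}

Each generator spans the component of its degree and multidegree, so it is unique up to a scalar. In particular, one can take for $(0|i|j)$ the $r$-th twist of the invariant $\omega(x_i,x_j)$.

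The following classical fact is not used in the proof. It confirms the presence of the symplectic class $(1|1|1)$, which is missing from the list in \cite{Pha23}.

\begin{pro}\label{witt}
If $p\ge5$ and $n\ge1$, then $H^2(\Sp_n,S^2(V^{(1)}))\ne0$.
\end{pro}

\begin{proof}
Cohomology commutes with field extensions, so let $\Bbbk=\Fp$. For a commutative $\Fp$-algebra $T$, let $W_2(T)$ be the ring of Witt vectors of length two. The kernel of $W_2(T)\to T$ has square zero, and is a copy of $T$ on which $T$ acts through the Frobenius map. By smoothness, $\Sp_n(W_2(T))\to\Sp_n(T)$ is onto. Taking $T=\Fp[\Sp_n]$, we get a set-theoretic section which is natural in $T$. The kernel is given by the twisted adjoint representation, which is $S^2(V^{(1)})$. So this extension defines a class in $H^2(\Sp_n,S^2(V^{(1)}))$.

If this class were zero, $\Sp_n(\Zbb/p^2)\to\Sp_n(\Fp)$ would split, and a transvection would have a lift $1+M$ of order $p$. But $M\not\equiv0$ and $M^2\equiv0$ modulo $p$. Hence $pM^2=M^4=0$, and $(1+M)^p=1+pM\ne1$.
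\end{proof}

The source of the discrepancy is the factor $(-1)^h$ in formula \eqref{sign} below. It appears to be lost in \cite[Theorem 4.2.5(2)]{Pha23}, where equivariance under the symmetric group is asserted for an isomorphism whose construction singles out the first variable.

\subsection{The untwisted case}

We use the following classical results about $G_n$, and no others.

\begin{thm}[\cite{dCP76,AJ84}]\label{classical}
Let $p$ be odd and let $\ell\ge1$.
\begin{enumerate}
\item[\rm(1)] The algebra $S^*(V^{\oplus\ell})^{G_n}$ is generated by the functions $\omega(x_i,x_j)$, where $i\le j$ for $\Oo_{n,n}$ and $i<j$ for $\Sp_n$. They are algebraically independent if $\ell\le2n$.
\item[\rm(2)] $H^t(G_n,S^*(V^{\oplus\ell}))=0$ for all $t>0$.
\end{enumerate}
\end{thm}

Both statements may be checked over the algebraic closure of $\Bbbk$. The first is \cite[Theorems 5.6, 5.7, 6.6, 6.7]{dCP76}. There the relations are generated by the minors of size $2n+1$, respectively the Pfaffians of size $2n+2$, of the matrix $(\omega(x_i,x_j))$, and there are none if $\ell\le2n$. For the second, the modules $S^d(V)$ have good filtrations over the identity component of $G_n$ \cite[4.9]{AJ84}. So do their tensor products, which therefore have no higher cohomology \cite[II.4.21, II.4.13]{Jan03}. The identity component has index at most $2$, which is prime to $p$, so the vanishing passes to $G_n$. See also \cite[Section 3]{Tou10}.

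\subsection{Proof of Theorem \ref{main}}

We fix $n$ and argue by induction on $r$, for all $\ell$ with $p^r\ell\le2n$ at once. The case $r=0$ is Theorem \ref{classical}. Assume the theorem for $r$, and let $p^{r+1}\ell\le2n$. We apply Proposition \ref{ss} to $W=V^{(r)\oplus\ell}$. Then
\[
S^*(W^{(1)})=A(r+1,\ell),\qquad R=S^*(V^{(r)}\otimes U),\quad\text{where }U=\Bbbk^\ell\otimes D .
\]

\medskip\noindent\emph{Step 1: the induction hypothesis.}
As a $G_n$-algebra, $R$ is $A(r,p\ell)$, to which the induction hypothesis applies. The generators of its cohomology form a basis of
\[
Y=H^*\big(G_n,S^2(V^{(r)}\otimes U)\big).
\]
So multiplication gives an isomorphism
\begin{equation}\label{sym}
S^*(Y)\xrightarrow{\ \simeq\ }H^*(G_n,R).
\end{equation}
It is $B$-equivariant, because $B$ acts on $H^*(G_n,R)$ by algebra automorphisms which preserve $Y$.

Let $L=H^*(G_n,V^{(r)}\otimes V^{(r)})$, and let the generator $\tau$ of $\Sfrak_2$ act on $L$ by exchanging the two factors. Since $p$ is odd, cohomology commutes with taking $\Sfrak_2$-coinvariants. Hence
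\begin{equation}\label{quad}
Y\simeq(L\otimes U\otimes U)_{\Sfrak_2}
\end{equation}
as $B$-modules, where $B$ acts trivially on $L$ and $\tau$ also exchanges the two copies of $U$. Moreover, $L$ and $L_{\Sfrak_2}$ are the components of $H^*(G_n,A(r,p\ell))$ of multidegrees $\delta_1+\delta_2$ and $2\delta_1$. By the induction hypothesis, $L$ has a basis of classes $c_h$ of degree $2h$, for $0\le h<p^r$, and $c_h$ survives in $L_{\Sfrak_2}$ exactly when $(-1)^h=\varepsilon$. This means that
\begin{equation}\label{sign}
\tau c_h=\varepsilon(-1)^hc_h .
\end{equation}

\medskip\noindent\emph{Step 2: the module $Y$ is free.}
Write $D\otimes D=\Bbbk[u,v]/(u^p,v^p)$. Then $\partial$ is multiplication by $u+v$, and $\tau$ exchanges $u$ and $v$. Put $z=u-v$. As $p$ is odd,
\[
D\otimes D=\Bbbk[u+v,z]/\big((u+v)^p,z^p\big).
\]
So $1,z,\dots,z^{p-1}$ is a $D$-basis of $D\otimes D$. The element $z^a$ has weight $a$, and $\tau z^a=(-1)^az^a$.

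Let $e_1,\dots,e_\ell$ be the standard basis of $\Bbbk^\ell$. The elements $c_h\otimes e_i\otimes e_j\otimes z^a$ form a $D$-basis of $L\otimes U\otimes U$, and by \eqref{sign},
\[
\tau(c_h\otimes e_i\otimes e_j\otimes z^a)=\varepsilon(-1)^{h+a}\,c_h\otimes e_j\otimes e_i\otimes z^a .
\]
By \eqref{quad}, $Y$ is therefore free. A $D$-basis consists of the images $y_{h,a,i,j}$ of those elements for which either $i<j$, or $i=j$ and $(-1)^{h+a}=\varepsilon$. Now $(h,a)\mapsto ph+a$ is a bijection onto $\{0,\dots,p^{r+1}-1\}$, and $(-1)^{h+a}=(-1)^{ph+a}$. So the basis is indexed by the triples
\[
(ph+a,i,j)\in\mathtt I(r+1,\ell).
\]

\medskip\noindent\emph{Step 3: the spectral sequence.}
The element $y_{h,a,i,j}$ has weight $a$, cohomological degree $2h$ and multidegree $\delta_i+\delta_j\in\Nbb^\ell$. By \eqref{sym} and Proposition \ref{key}, the page $E_2=H^*(B,S^*(Y))$ is the polynomial algebra on the classes
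\[
\xi^a\,y_{h,a,i,j}^{\,p}\in E_2^{2a,\,2ph},
\]
of total degree $2(ph+a)$ and multidegree $p(\delta_i+\delta_j)$. It is concentrated in even total degrees, so $E_2=E_\infty$. The abutment $H^*(G_n,A(r+1,\ell))$ is then concentrated in even degrees, hence is commutative.

Lift each generator of $E_\infty$ to a class
\[
(ph+a|i|j)\in H^{2(ph+a)}(G_n,A(r+1,\ell))
\]
of filtration $2a$ and multidegree $\delta_i+\delta_j$. These classes define a morphism from the polynomial algebra on $\mathtt I(r+1,\ell)$ to the abutment. Filter the source by giving filtration $2a$ to the variable $(ph+a,i,j)$. The morphism then induces an isomorphism of the associated graded algebras. Both filtrations are finite in each cohomological degree, so the morphism is an isomorphism. This proves the theorem for $r+1$.\qed

\end{document}
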